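\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ang}{ang}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Spiders' webs and collinear zeros]{Spiders' webs and escaping points for entire functions with collinear zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rippon and Stallard proved that a real entire function with negative zeros, whose minimum modulus is often large, has bounded Fatou components and gives rise to several spiders' webs. For real functions of order less than~$1$ with real zeros, we replace the minimum modulus hypothesis by a necessary and sufficient condition for each of their conclusions. These conditions involve only the real axis. We also obtain results that need no symmetry. For a class that contains every function of order less than~$1$ whose zeros lie on a line, Eremenko's conjecture holds in a uniform form, and there are neither Baker domains nor orbits of unbounded escaping wandering domains.
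\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with iterates $f^n$, Fatou set $F(f)$, Julia set $J(f)$ and escaping set
\[
I(f)=\{z:f^n(z)\to\infty\}.
\]
We write $M(r)$ and $m(r)$ for the maximum and minimum of $|f|$ on $\{|z|=r\}$, and $M^k$ for the $k$th iterate of $M$. We call $f$ \emph{real} if $f(\R)\subset\R$. A connected set $E$ is a \emph{spider's web} if $\C$ is an increasing union of bounded simply connected domains whose boundaries lie in~$E$. For background see \cite{BR}.

Two conjectures have guided the study of these sets. Baker's conjecture \cite{B81} asserts that all Fatou components are bounded if $f$ has order less than $1/2$. Eremenko's conjecture \cite{E} asserts that all components of $I(f)$ are unbounded. The latter is false in general \cite{MRW}, but it holds for functions of finite order with bounded singular set \cite{RRRS}, and whenever $I(f)$ is a spider's web.

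Rippon and Stallard \cite[Theorem~1.1]{RS} considered real products of genus~$0$ with no zeros off $(-\infty,0]$. They assumed that, for some $\alpha>1$ and all large $r$,
\begin{equation}\label{min}
m(s)\ge M(r)\quad\text{for some } s\in(r,r^\alpha).
\end{equation}
They proved that (a) all Fatou components are bounded, (b) $I(f)$ is a spider's web, and (c) so are $J(f)$ and $I(f)\cap J(f)$, unless there is a multiply connected Fatou component.

Nicks, Rippon and Stallard extended this work to real functions with real zeros. They showed that, in order less than~$1$, there is no orbit of unbounded wandering domains \cite[Theorem~1.1]{NRS1}. They also showed that, in finite order, $I(f)$ is a spider's web if $m^n(r)\to\infty$ for some $r$ \cite[Theorem~1.1]{NRS2}. All these proofs depend on the symmetry of the dynamics, and the spiders' webs are obtained from a lower bound for the minimum modulus.

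Our main result determines exactly when each of (a), (b) and (c) holds, in order less than~$1$. Call a set $E$ \emph{$M$-dense on the real axis} if there exists $k\in\N$ such that, for all large $r$, the set $E$ meets both $[r,M^k(r)]$ and $[-M^k(r),-r]$.

\begin{theorem}\label{main}
Let $f$ be a real transcendental entire function of order less than~$1$ with only real zeros.
\begin{itemize}
\item[(a)] $F(f)$ has an unbounded component if and only if it contains a half-line of the real axis.
\item[(b)] $I(f)$ is a spider's web if and only if it is $M$-dense on the real axis.
\item[(c)] Suppose that $f$ has no multiply connected Fatou components, and let $E$ be $J(f)$ or $I(f)\cap J(f)$. Then $E$ is a spider's web if and only if it is $M$-dense on the real axis.
\end{itemize}
\end{theorem}

The proof uses two further theorems, which require neither symmetry of the dynamics nor a condition on $m(r)$. Let $\LL$ be the class of functions
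\[
f(z)=P(z)\,g(Q(z)),
\]
where $P\not\equiv0$ and $Q\not\equiv\text{const}$ are polynomials with \emph{complex} coefficients, and $g$ is a real entire function of finite order with infinitely many zeros, all of them real. By Hadamard's theorem, $\LL$ contains every transcendental entire function of order less than~$1$ that has all but finitely many of its zeros on a line. It also contains the products of \cite{RS} with an arbitrary complex constant factor.

\begin{theorem}\label{erem}
If $f\in\LL$, then every component of $I(f)$ is unbounded. More precisely, each $z_0\in I(f)$ lies in an unbounded closed connected set $Z$ such that, for all large~$n$,
\[
|f^n(z)|\ge\frac{|f^n(z_0)|}{(\log|f^n(z_0)|)^4},\quad\text{for all } z\in Z.
\]
\end{theorem}

\begin{theorem}\label{baker}
Let $f\in\LL$, let $U\subset I(f)$ be a simply connected Fatou component, and let $U_n$ be the Fatou component containing $f^n(U)$. Then
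\[
\diam U_n=o(|f^n(z)|)\quad\text{as }n\to\infty,\quad\text{for } z\in U.
\]
In particular, $f$ has no Baker domains and no orbit of unbounded escaping wandering domains.
\end{theorem}

{\it Remarks}\;\;1. Theorem~\ref{main} gives spiders' webs even when $m(r)\to0$. Take $f(z)=\lambda\sinh\sqrt z/\sqrt z$ with $\lambda\ge6$. Then $f(x)\ge x+6$ for $x\ge0$, so $[0,\infty)$ and the zeros $-n^2\pi^2$ lie in $I(f)$. The singular set is bounded, so $I(f)\subset J(f)$ and all Fatou components are simply connected \cite{EL}. Hence all the conclusions of \cite[Theorem~1.1]{RS} hold for $f$. For the function $\cosh z$, a spider's web was found by Rempe \cite{R2}.

2. The restriction on the order in Theorem~\ref{main} is needed. The escaping set of $e^z$ contains $\R$ but is not a spider's web \cite{OS}. For $z^2e^{z^2}$, all large real numbers lie in $I(f)\cap J(f)$ while the imaginary axis lies in an attracting basin, so all three parts fail.

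3. The uniform escape in Theorem~\ref{erem} is a stronger property than Eremenko's conjecture, and it can fail for functions with bounded singular set; see the discussion in \cite{MRW2}. In Theorem~\ref{baker}, collinear zeros alone are not enough in order~$1$, since $2z(1+e^{-z})$ has a Baker domain (compare \cite{RS99}).

4. If $f\in\LL$ and $m(r)$ is unbounded, as it is in order less than $1/2$, then $f$ maps unbounded domains to unbounded domains. Theorem~\ref{baker} therefore proves Baker's conjecture for the escaping components of functions in $\LL$. We do not know whether a non-real function in $\LL$ of order less than $1/2$ can have an unbounded non-escaping wandering domain, or whether its escaping set must be a spider's web.\\

Section~2 sets out the method, which rests on a local estimate proved in Section~3. Theorems~\ref{erem} and~\ref{baker} are proved in Section~4. Section~5 contains the results on real functions that are used to prove Theorem~\ref{main} in Section~6.

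\section{Methodology}

The basic idea of \cite{RS} is that the image of a long curve is either stretched radially or wound round the origin. Without symmetry, the image can also swing back and forth with no net winding. We therefore count these swings, and we work with curves of small relative size as well as long ones.

The \emph{level} of $z$ is $\log|z|$. Put $B(x)=\log M(e^x)$ and let $\mu$ be the right derivative of this convex function, so that $\mu$ increases to $\infty$. For large $x$,
\begin{equation}\label{Bmu}
B(x)\le x\mu(x),\qquad \log B(x)=o(\mu(x)\log x),
\end{equation}
and hence
\begin{equation}\label{Bstep}
B(x)+6\log B(x)\le B(x+\log x).
\end{equation}

Paths are parametrised, and we write $f\gamma$ for $f\circ\gamma$. A subpath is a restriction to a subinterval. Subpaths are \emph{non-overlapping} if their parameter intervals have disjoint interiors. For a path $\gamma$ in $\C\setminus\{0\}$ we use the following terms.
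\begin{itemize}
\item $\rad\gamma$ and $\ang\gamma$ are the oscillations along $\gamma$ of $\log|z|$ and of a continuous branch of $\arg z$.
\item $\gamma$ is a \emph{turn} if $\ang\gamma\ge1$, and $T(\gamma)$ is the greatest number of non-overlapping subpaths of $\gamma$ that are turns.
\item $\gamma$ is a \emph{crossing} of $[a,b]$ if its levels lie in $[a,b]$ and its endpoints have levels $a$ and $b$. The crossing is \emph{inward} if it starts at level $b$.
\item For $0<\delta<1/10$, $\gamma$ is a \emph{$\delta$-path at $z$} if it lies in $\{w:|w-z|\le\delta|z|\}$, with one endpoint at $z$ and the other on the boundary of this disc.
\end{itemize}
A path through $z$ with $\rad\gamma\ge1$ or $\ang\gamma\ge1$ contains a $\delta$-path at $z$.

\begin{theorem}\label{local}
Let $f\in\LL$. For each sufficiently small $\delta>0$ there are positive constants $c$, $C$ and $x_0$ with the following properties, for all paths containing no zeros of $f$.
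\begin{itemize}
\item[(a)] $\mu(x+1)\le C\mu(x)$ for $x\ge x_0$.
\item[(b)] If $\gamma$ is a $\delta$-path at a point of level $x\ge x_0$, then
\[
\max_\gamma\log|f|\ge B(x)-C\mu(x)\quad\text{and}\quad \rad f\gamma+T(f\gamma)\ge c\mu(x).
\]
\item[(c)] Every turn with levels at least $x_0$ contains a $\delta$-path $\gamma$, at a point of some level $x$, such that $\rad f\gamma+\ang f\gamma\ge c\mu(x)$.
\item[(d)] If $\gamma$ has levels at least $x_0$ and $\ang\gamma>8$, then $\ang f\gamma>8$.
\end{itemize}
\end{theorem}

This is proved in Section~3. From it we deduce a version of \cite[Theorem~2.2]{RS}, using the Milloux--Schmidt inequality as is done there. Fix one admissible $\delta$.

\begin{theorem}\label{dich}
Let $f\in\LL$. There is $h_0$ with the following property. Let $x$ be large, $h\ge h_0$ and $y=x+h/4$, and let $\gamma$ be a crossing of $[x,x+h]$ containing no zeros of $f$. Then one of the following holds:
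\begin{itemize}
\item[(1)] $f\gamma$ contains a crossing of $[B(x),B(y)]$, which is inward if $\gamma$ is inward;
\item[(2)] $B(y)-h\mu(y)\le\max_\gamma\log|f|<B(y)$, and
\[
\mu(x+h)\ge e^{h/3}\mu(y),\qquad \rad f\gamma+T(f\gamma)\ge ce^{h/3}\mu(y).
\]
\end{itemize}
In case {\rm(2)}, if $h=4\log x$ and $|f|\ge1$ on $\gamma$, then $T(f\gamma)>B(y)\log y$.
\end{theorem}

\begin{proof}
At the inner endpoint of $\gamma$ we have $\log|f|\le B(x)$. So (1) holds unless $\log|f|<B(y)$ on $\gamma$, which we now assume.

The subharmonic function $u=\log^+(|f|/M(e^y))$ then vanishes somewhere on each circle $|z|=r\le r_0=e^{x+h}$. The Milloux--Schmidt inequality \cite[p.~289]{H} gives
\[
\max_{|z|=r}u\le\frac4\pi\Big(\frac r{r_0}\Big)^{1/2}\max_{|z|=r_0}u .
\]
Taking $r=e^{y+1}$, we obtain
\[
\mu(y)\le B(y+1)-B(y)\le\frac4\pi\,e^{1/2-3h/8}\cdot\frac{3h}4\,\mu(x+h).
\]
Thus $\mu(x+h)\ge e^{h/3}\mu(y)$ if $h_0$ is large. The other claims in (2) follow from Theorem~\ref{local}(b), applied at a point of level $y$ and at the outer endpoint, provided that $h_0\ge C$.

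Finally, if $|f|\ge1$ on $\gamma$, then $\rad f\gamma\le B(y)\le y\mu(y)$. For $h=4\log x$ and large $x$ this gives $T(f\gamma)\ge(cx^{4/3}-y)\mu(y)>B(y)\log y$.
\end{proof}

We increase $h_0$ so that
\begin{equation}\label{h0}
ce^{h/3}-2h\ge e^{h/4}\quad\text{and}\quad 4h^2e^{-h/4}\le1,\quad\text{for }h\ge h_0.
\end{equation}
As in \cite{R1,RRRS}, we shall construct escaping continua by pulling back curves. Here the curves may pass close to critical values at every step, so we need a class of curves that survives this. Given a large constant $x_1$, call a path $\Gamma:[0,\infty)\to\C$ \emph{tame} if it tends to $\infty$, its levels are at least $x_1$, and the following hold.
\begin{itemize}
\item[(T1)] $\ang\Gamma\le8$.
\item[(T2)] For $x\ge x_1$, $\Gamma$ contains no inward crossing of $[x,x+4\log x]$.
\item[(T3)] For $x\ge x_1$ and $h\ge h_0$, $\Gamma$ contains at most $1+10(\log x)/h$ non-overlapping crossings of $[x,x+h]$.
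\item[(T4)] If $y\ge x_1$ and $S\subset(-\infty,B(y)]$ is an interval of length $|S|\ge1$, then $\Gamma$ contains at most $|S|\log y$ non-overlapping turns with levels in $S$.
\end{itemize}
An outward radial ray from a point of level at least $x_1$ is tame.

\begin{theorem}\label{lift}
Let $f\in\LL$ and let $x_1$ be sufficiently large. If $z$ has level at least $2x_1$ and $\Gamma'$ is a tame path starting at $f(z)$, then there is a tame path $\Gamma$ starting at $z$ with $f\Gamma=\Gamma'$.
\end{theorem}

Theorem~\ref{erem} follows from this. For real $f$, the continua it provides act as barriers: a curve that avoids them cannot run along the real axis past many zeros. In order less than~$1$ such a curve has to be stretched, and this leads to Theorem~\ref{main}.

\section{Proof of Theorem~\ref{local}}

Let $\HH$ be the upper half-plane, and let $b$ and $\nu$ be the functions $B$ and $\mu$ formed with $g$ in place of $f$. In this section $c$ and $C$ are positive constants, independent of $x$ and of the path, which may change from line to line.

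\begin{lemma}\label{real}
Let $g$ be a real entire function of finite order with infinitely many zeros, all real, and let $0<\delta<1/10$. For large $x$ we have $\nu(x+1)\le C\nu(x)$. Moreover, let $\gamma$ be a path in $\overline\HH$ with levels in $[x-1,x+1]$ and diameter at least $\delta e^x$, containing no zeros of $g$. Then
\[
\max_\gamma\log|g|\ge b(x)-C\nu(x),
\]
and the oscillation along $\gamma$ of a continuous branch of $\log g$ is at least $c\nu(x)$.
\end{lemma}

\begin{proof}
We use the Levin--Ostrovskii representation $g'/g=R\psi$, where $R$ is rational and $\psi$ maps $\HH$ holomorphically into itself; see \cite{LO}, \cite[Lemma~2]{HW} or \cite[Section~2]{BE}. Put
\[
r=e^x,\qquad\lambda=r\left|\frac{g'(ir)}{g(ir)}\right|,\qquad G(\zeta)=\frac{\log g(r\zeta)-\log g(ir)}{\lambda}.
\]
The Schwarz--Pick lemma shows that $|\psi(r\zeta)/\psi(ir)|$ and its reciprocal are at most $(1+|\zeta|^2)/\Im\zeta$. So, for large $x$ and $\zeta\in\HH$ with $e^{-3}\le|\zeta|\le e^3$,
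\begin{equation}\label{G}
c\Im\zeta\le|G'(\zeta)|\le C/\Im\zeta,\qquad |G(\zeta)|\le C(1+|\log\Im\zeta|).
\end{equation}
The function $u(\zeta)=\lambda^{-1}\log|g(r\zeta)/g(ir)|$ is subharmonic in $\C$, is symmetric in $\R$, and equals $\Re G$ in $\HH$. The last bound in \eqref{G} is integrable, so the area mean value inequality gives $u\le C$ for $|\zeta|\le e^2$. Hence
\begin{equation}\label{lam}
\nu(x+1)\le b(x+2)-b(x+1)\le C\lambda,\qquad b(x)-\log|g(ir)|\le C\lambda.
\end{equation}

Next, $v(\zeta)=\lambda^{-1}(b(x)-\log|g(r\zeta)|)$ is non-negative and superharmonic in the unit disc. There is $\zeta_0\in\overline\HH$ with $|\zeta_0|=1/e$ and
\[
v(\zeta_0)=\frac{b(x)-b(x-1)}\lambda\le\frac{\nu(x)}\lambda .
\]
So the mean of $v$ over the disc $D(\zeta_0,1/2)$ is at most $\nu(x)/\lambda$. Since $v$ is non-negative and harmonic in the smaller disc $D(\zeta_0+i/4,1/8)$, we get $|G'(\zeta_0+i/4)|\le C\nu(x)/\lambda$. By \eqref{G}, $\lambda\le C\nu(x)$. In view of \eqref{lam}, the numbers $\lambda$, $\nu(x)$ and $\nu(x+1)$ are comparable.

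Now rescale $\gamma$ by $1/r$. It remains to prove that $\max_\gamma u\ge-C$ and that the oscillation $\eps$ of $G$ on $\gamma$ is at least $c$. If some point of $\gamma$ has imaginary part at least $\delta/8$, then both claims follow from \eqref{G}, because the functions $G$ form a normal family with no constant limits.

Otherwise we may replace $\gamma$ by a subpath that lies in a square $\Sigma=[a,a']\times[0,\delta/2]$ and joins its vertical sides. Let $\Delta$ be the disc of radius $\delta/16$ concentric with $\Sigma$, and let $\Omega$ be the component of $\operatorname{int}\Sigma\setminus\gamma$ containing $\Delta$. Then $\partial\Omega$ meets $\R$ only in points of $\gamma$. At points of $\Delta$, the harmonic measure of $\gamma$ in $\Omega$ is at least that of the base in $\Sigma$, so it exceeds an absolute constant $\omega>0$. Since $u\le C$ in $\Sigma$ and $u\ge-C$ in $\Delta$, the two-constants theorem gives $\max_\gamma u\ge-C$.

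Suppose that $\eps\le1$, and let $\beta$ be a value of $G$ on $\gamma$. The function
\[
(\zeta-a)(\zeta-a')\,\frac{G(\zeta)-\beta}{1+|\beta|}
\]
is continuous on $\overline\Omega$. Its modulus is at most $\eps/(1+|\beta|)$ on $\gamma$, and at most $C$ on the rest of $\partial\Omega$, by \eqref{G}. Hence
\[
|G-\beta|\le C(1+|\beta|)^{1-\omega}\eps^\omega\quad\text{in }\Delta.
\]
As $|G|\le C$ in $\Delta$, this forces $|\beta|\le C$. Cauchy's estimate now gives $|G'|\le C\eps^\omega$ at the centre of $\Delta$, so $\eps\ge c$ by \eqref{G}.
\end{proof}

Now let $f=P\cdot(g\circ Q)$, and let $P$ and $Q$ have degrees $p$ and $q$. Put $x^*=qx+\log|q_0|$, where $q_0$ is the leading coefficient of $Q$. Points of level $x$ are mapped by $Q$ to level $x^*+o(1)$. By the doubling property of $\nu$,
\[
B(x)=b(x^*)+px+\text{const}+o(\nu(x^*)).
\]
Since $B(x)-B(x-1)\le\mu(x)\le B(x+1)-B(x)$, it follows that $\mu(x)$ is comparable to $\nu(x^*)$. This proves (a).

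Let $\delta$ be small in terms of $p$ and $q$, and let $\gamma$ be a $\delta$-path at a point of large level $x$. Then $\log P$ and $\log Q$ oscillate by less than $1/10$ on $\gamma$, and $Q\gamma$ has diameter at least $\delta e^{x^*}/2$. Fold $Q\gamma$ into $\overline\HH$ by the map $w\mapsto\Re w+i|\Im w|$. The folded path has diameter at least $\delta e^{x^*}/8$, and folding changes the values of $g$ at most by conjugation. So Lemma~\ref{real} gives the first inequality in (b).

The lemma also shows that $\log|g|$ or $\arg g$ oscillates by at least $c\mu(x)$ on the folded path. In the first case $\rad f\gamma\ge c\mu(x)-1$. In the second case $\arg g$ passes through at least $c\mu(x)/\pi-1$ consecutive multiples of $\pi$. This yields at least $c\mu(x)/\pi-2$ non-overlapping subpaths of $\gamma$ on each of which $g\circ Q$ goes from one half of the real axis to the other. Their images under $f$ are turns, so (b) holds.

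Along a turn at high levels, $\arg Q$ oscillates by at least $3/4$. So the turn contains a point $z$ at which $\arg Q$ is at distance at least $3/8$ from $\pi\mathbb Z$. It contains a $\delta$-path $\gamma$ at $z$, and $Q\gamma$ does not meet $\R$. Lemma~\ref{real}, applied to $Q\gamma$ or its reflection, gives (c).

Finally, suppose that $\gamma$ has high levels and $\ang\gamma>8$. Then $\gamma$ has a subpath on which $\arg Q$ runs from one multiple of $\pi$ to an adjacent one, staying between them. On this subpath $\arg P$ changes by a bounded amount. By symmetry and the argument principle, $\arg(g\circ Q)$ changes by $\pm\pi n$, where $n$ is the number of zeros of $g$ between the values of $Q$ at the two endpoints. These values are large and have opposite signs, so $n$ is large. This proves (d).

\section{Proofs of Theorems~\ref{lift}, \ref{erem} and~\ref{baker}}

We use the path lifting theorem for non-constant entire functions: a path has a maximal lift from any preimage of its initial point, and this lift is either complete or tends to $\infty$ at the end of its parameter interval \cite[Section~II.3]{Ri}. For $f\in\LL$, a path avoiding $0$ lifts completely. Indeed, an incomplete lift would contain $\delta$-paths at arbitrarily high levels whose images shrink to a non-zero point, contrary to Theorem~\ref{local}(b).

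\begin{proof}[Proof of Theorem~\ref{lift}]
Let $\Gamma$ be a lift of $\Gamma'$ from $z$. It tends to $\infty$ because $\Gamma'$ does.

\emph{Property} (T2). Suppose that $\Gamma$ contains an inward crossing of $[x,x+4\log x]$, where $x\ge x_1$. Apply Theorem~\ref{dich}, with $y=x+\log x$. By \eqref{Bstep}, case (1) contradicts (T2) for $\Gamma'$. Case (2) contradicts (T4) for $\Gamma'$, with $S=[0,B(y)]$.

It follows that $\Gamma$ stays above level $x_1$. Hence (T1) follows from Theorem~\ref{local}(d).

\emph{Property} (T3). Between them, two non-overlapping crossings of an interval force an inward crossing. So (T2) settles the case $h\ge4\log x$. Let $h_0\le h<4\log x$ and $y=x+h/4$. By Theorem~\ref{dich} and \eqref{h0}, the image of each crossing of $[x,x+h]$ does one of three things:
\begin{itemize}
\item it contains a crossing of $[B(x),B(y)]$, an interval of length at least $h\mu(x)/4$;
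\item it contains a crossing of $[B(y)-2h\mu(y),B(y)-h\mu(y)]$;
\item it has levels in $[B(y)-2h\mu(y),B(y)]$ and contains at least $e^{h/4}\mu(y)$ non-overlapping turns.
\end{itemize}
By (T3) and (T4) for $\Gamma'$, the number of non-overlapping crossings of $[x,x+h]$ in $\Gamma$ is therefore at most
\[
2+\frac{40\log B(x)}{h\mu(x)}+\frac{10\log B(y)}{h\mu(y)}+2he^{-h/4}\log y.
\]
The first term is less than $8(\log x)/h$. The next two have sum at most $(\log x)/h$, by \eqref{Bmu}. The last is at most $(\log x)/h$, by \eqref{h0}. This proves (T3).

\emph{Property} (T4). Consider non-overlapping turns of $\Gamma$ with levels in $S\subset(-\infty,B(y)]$. By Theorem~\ref{local}(c) and (T1) for $\Gamma'$, each contains a $\delta$-path $\gamma$, at a point of some level $t\in S$, with $\rad f\gamma\ge c\mu(t)/2$. Group the turns according to the integer part of $t$. There are at most $3|S|$ groups.

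Fix a group and let $s$ be the least value of $t$ in it. Below, $C_1,C_2,C_3$ do not depend on $x_1$. By Theorem~\ref{local}(a),(b), the highest level of each $f\gamma$ in the group is within $C_1\mu(s)$ of $B(s)$, and is at most $B(s+2)$. So each $f\gamma$ contains a crossing of one of at most $C_2$ fixed intervals, which have length $c\mu(s)/4$ and lie below $B(s+2)$. By (T3) for $\Gamma'$ and \eqref{Bmu}, the size of the group is at most
\[
C_2\Big(1+\frac{40\log B(s+2)}{c\mu(s)}\Big)\le C_3\Big(1+\frac{\log s}{\mu(s)}\Big).
\]
Either $s\le y$, or $y<s\le B(y)\le y\mu(s)$. In both cases $\log s\le\log y+\mu(s)$. So the size of the group is at most $C_3(2+(\log y)/\mu(x_1))$. This is less than $\frac13\log y$ if $x_1$ is large, and (T4) follows.
\end{proof}

We need two topological facts. First, if the component of a closed set $Y\subset\C$ that contains $z$ is bounded, then some Jordan curve disjoint from $Y$ surrounds $z$.

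Second, if $Z$ is closed, connected and unbounded, then every component of $f^{-n}(Z)$ is unbounded. Otherwise the first fact gives a Jordan domain $V$ such that $f^n(V)\cap Z=f^n(\overline V)\cap Z$ is non-empty, compact and open in $Z$, which is impossible.

\begin{proof}[Proof of Theorem~\ref{erem}]
Let $z_n=f^n(z_0)$ have level $t_n$. By the second fact, we may replace $z_0$ by a later point of its orbit and assume that $t_n\ge2x_1$ for all $n\ge0$. Put
\[
Y_N=\{z:\log|f^n(z)|\ge t_n-4\log t_n\ \text{ for }0\le n\le N\}.
\]
Pull back the radial ray from $z_N$ along the orbit, using Theorem~\ref{lift}. We obtain a path $\Gamma$ from $z_0$ to $\infty$ such that $f^n\Gamma$ is tame for $0\le n\le N$. By (T2), $\Gamma$ lies in $Y_N$.

Thus every Jordan curve surrounding $z_0$ meets each of the nested closed sets $Y_N$, and so meets their intersection. By the first fact, the component of $\bigcap_NY_N$ containing $z_0$ is unbounded.
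\end{proof}

If $U$ is a simply connected Fatou component, then so is each $U_n$ \cite[Lemma~4.2]{RS}. Suppose also that $U\subset I(f)$, and take $w\in J(f)$. The hyperbolic density of $U_n$ at $z$ is at least a fixed multiple of $1/|z-w|$, by Koebe's theorem. By the Schwarz--Pick lemma, the derivatives of $\log(f^n-w)$ are locally uniformly bounded in $U$. So we have the familiar distortion estimate
\begin{equation}\label{bloch}
\rad f^n\gamma+\ang f^n\gamma=O(1)\quad\text{as }n\to\infty,
\end{equation}
for each compact path $\gamma$ in $U$.

Unbounded Fatou components are simply connected \cite[Theorem~3.1]{B84}. Hence Theorem~\ref{baker} follows on applying the next lemma to $f^n(z)$ for large $n$.

\begin{lemma}\label{small}
Let $f\in\LL$. For each small $\delta>0$ there is $R>0$ with the following property. If $U\subset I(f)$ is a simply connected Fatou component, $z_0\in U$ and $|f^n(z_0)|\ge R$ for all $n\ge0$, then $U\subset D(z_0,\delta|z_0|)$.
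\end{lemma}

\begin{proof}
Choose $R\ge e^{x_0}$ with $c\mu(\log R)\ge2$, and put $z_n=f^n(z_0)$. If the conclusion fails, then $U$ contains a $\delta$-path $\gamma_0$ at $z_0$.

Given a $\delta$-path $\gamma_n$ at $z_n$, its image either passes through $0$ or satisfies $\rad f\gamma_n+T(f\gamma_n)\ge2$. In either case it contains a $\delta$-path $\gamma_{n+1}$ at $z_{n+1}$. So there is such a subpath $\gamma_n$ of $f^n\gamma_0$ for every $n$.

Now $f^n\to\infty$ uniformly on $\gamma_0$. By \eqref{bloch} and Theorem~\ref{local}(b), $f\gamma_n$ contains a turn for all large $n$. Theorem~\ref{local}(c) then shows that $\rad f^{n+2}\gamma_0+\ang f^{n+2}\gamma_0\to\infty$. This contradicts \eqref{bloch}.
\end{proof}

\section{Preliminary results for the proof of Theorem~\ref{main}}

From now on $f$ is as in Theorem~\ref{main}, so $f\in\LL$. The letter $E$ denotes one of $I(f)$, $J(f)$ and $I(f)\cap J(f)$. In the last two cases we assume that all Fatou components are simply connected. Each such $E$ is completely invariant and symmetric in $\R$.

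\begin{lemma}\label{barrier}
Each $z_0\in E$ lies in an unbounded closed connected subset of $E$. If $z_0$ is real, then this subset can be taken to be symmetric in $\R$.
\end{lemma}

\begin{proof}
For $I(f)$ this is Theorem~\ref{erem}. A bounded component of $J(f)$ would be surrounded by a Jordan curve in $F(f)$, which is excluded.

Let $z_0\in I(f)\cap J(f)$. We may again replace $z_0$ by a later point of its orbit. By Theorem~\ref{erem}, we may then assume that $z_0$ lies in an unbounded connected set $Z$ on which $|f^n|\ge r_n$ for all $n\ge0$. Here $r_n\to\infty$, and $r_n\ge R$, the constant of Lemma~\ref{small}. Put
\[
Y=\{z\in J(f):|f^n(z)|\ge r_n/2\ \text{ for }n\ge0\}.
\]
Suppose that a Jordan curve disjoint from $Y$ surrounds $z_0$. It meets $Z$, necessarily in a Fatou component $U$. Lemma~\ref{small}, applied to each $U_n$, gives $\partial U\subset Y$. So the curve lies in $U$, and hence $z_0\in U$, a contradiction. Thus the component of $Y$ containing $z_0$ is unbounded.

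For the last statement, add the reflected set.
\end{proof}

Write $f(z)=Az^p\prod(1-z/a)$, where $A$ is real and $a$ runs over the non-zero zeros, with multiplicity. For $z\in\HH$, put
\[
\Phi(z)=p\log z+\sum\log(1-z/a),\qquad\theta=\Im\Phi,
\]
using principal branches. Since $\Im\Phi'<0$, the function $\Phi$ is univalent in $\HH$; this fact is also used in \cite{NRS1}. As the order is less than~$1$, we can fix $L\ge2$ such that
\begin{equation}\label{tail}
\sum_{|a|>r^L}\frac1{|a|}\le\frac1{r^2},\quad\text{for large }r.
\end{equation}

For a compact path $\gamma$ in $\C\setminus\{0\}$ and small $\eps>0$, let $\gamma_\eps$ be its image under the map
\[
re^{i\phi}\mapsto r\exp\big(i(\eps+(1-2\eps/\pi)|\phi|)\big),\qquad|\phi|\le\pi.
\]
This is a path in $\HH$ with the same levels as $\gamma$, and $|f\gamma_\eps|\to|f\gamma|$ uniformly as $\eps\to0$. We say that $\gamma$ is \emph{$\Theta$-confined} if $|\theta|\le\Theta$ on $\gamma_\eps$ for all small $\eps$.

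\begin{lemma}\label{confine}
Let $r$ be large, $\xi^-\le-r^L$ and $\xi^+\ge r^L$. Let $Z^\pm$ be unbounded closed connected sets, symmetric in $\R$, that contain $f(\xi^\pm)$. If $\gamma$ meets $\{|z|\le r\}$ and avoids $f^{-1}(Z^+\cup Z^-)$, then $\gamma$ is $\pi(n+1)$-confined, where $n$ is the number of zeros of $f$ in $[\xi^-,\xi^+]$.
\end{lemma}

\begin{proof}
Let $n^-$ and $n^+$ be the numbers of zeros in $[\xi^-,0]$ and $(0,\xi^+]$. We first show that
\begin{equation}\label{start}
-\pi n^+<\theta(z)<\pi n^-,\quad\text{for }z\in\HH,\ |z|\le r.
\end{equation}
A zero $a\le0$ contributes a number in $(0,\pi)$ to $\theta(z)$, and a zero $a>0$ contributes a number in $(-\pi,0)$. There is a zero with $|a|\le r$, and its contribution is at distance at least $\Im z/(2r)$ from the ends of the relevant interval. By \eqref{tail}, the zeros with $|a|>r^L$ contribute at most $2\Im z/r^2$ in total absolute value. This proves \eqref{start}.

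Put $t=\pi n^-$. We claim that if $z\in\HH$ and $\theta(z)=t$, then $f(\xi^-)$ lies between $0$ and $f(z)$, and $|f(z)|>|f(\xi^-)|$. This is clear if $f(\xi^-)=0$. Otherwise, move along $\R$ from $\xi^-$ to a neighbouring zero. The boundary values of $\Phi$ met in this way include the whole half-line $\{\Im w=t,\ \Re w\le\Re\Phi(\xi^-)\}$. Being univalent, $\Phi$ takes none of these values in $\HH$, and the claim follows.

For small $\eps$, the path $\gamma_\eps$ also avoids $f^{-1}(Z^-)$. Suppose that $\theta$ reaches $t+\pi$ on $\gamma_\eps$. By \eqref{start}, there is a subpath whose endpoints have $\theta=t$ and $\theta=t+\pi$, with $t<\theta<t+\pi$ in between. Its image under $f$ joins two real points through an open half-plane, and by the claim $f(\xi^-)$ lies strictly between these points. The image and its reflection together surround $f(\xi^-)$, so the image meets $Z^-$. This is a contradiction.

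Hence $\theta<\pi n^-+\pi$ on $\gamma_\eps$. In the same way, $\theta>-\pi n^+-\pi$.
\end{proof}

The next lemma is the main use of the hypothesis on the order. It is close in spirit to \cite[Theorem~2.2]{NRS1}, which is proved by extremal length.

\begin{lemma}\label{order}
Let $x$ be large, and let $\gamma$ be a crossing of $[x,Lx]$ in $\HH$ on which $|\theta|\le x$. Then $\max_\gamma\log|f|\ge2Lx$.
\end{lemma}

\begin{proof}
Suppose not, and write $\sum\log(1-z/a)=u+iv$. On $\gamma$ we then have $u\le3Lx$ and $|v|\le2x$. For real $t$, let $n(t)$ be the number of non-zero zeros between $0$ and $t$. Put
\[
N(r)=\int_{-r}^r\frac{n(t)}{|t|}\,dt,
\]
so that $N(r)/\log r\to\infty$. We have
\[
\frac{u+iv}{z}=-\int_\R\frac{n(t)\,dt}{|t|(t-z)}.
\]
Taking imaginary parts at $z=re^{i\phi}$ gives
\[
u\sin\phi-v\cos\phi=r\int_\R\frac{n(t)}{|t|}\,\frac{\Im z}{|t-z|^2}\,dt.
\]
The range $|t|\le r$ contributes at least $\frac14N(r)\sin\phi$ to the right side. On $\gamma$ this exceeds $u\sin\phi$, so
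\begin{equation}\label{vcos}
-v\cos\phi>r\int_{|t|>r}\frac{n(t)}{|t|}\,\frac{\Im z}{|t-z|^2}\,dt\ge0.
\end{equation}
In particular, $\gamma$ does not meet the imaginary axis. The two cases are symmetric, and we suppose that $\Re z>0$ on $\gamma$.

Put $r_0=e^x$ and $R=r_0^L$. The segment $[R,2R]$ subtends an angle of at least $\pi/12$ at the outer endpoint of $\gamma$. So \eqref{vcos} gives $2x\ge\pi n(R)/24$, and hence $n(R)\le16x$.

Now consider points $z\in\gamma$ with $|z|=r\in[r_0,2r_0]$, and estimate $u(z)$ term by term.
\begin{itemize}
\item For $a<0$, we have $\log|1-z/a|\ge\log^+(r_0/|a|)$.
\item For $0<a\le R$, we have $|1-z/a|\ge|1-r/a|$. The mean of $\log|1-r/a|$ over $r\in[r_0,2r_0]$ is at least $\log^+(r_0/a)-C_0$, where $C_0$ is an absolute constant.
\item The terms with $a>R$ have sum at least $-1$, by \eqref{tail}.
\end{itemize}
So some point of $\gamma$ has $u\ge N(r_0)-16C_0x-1>3Lx$, a contradiction.
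\end{proof}

Given $K\in\N$, we write
\[
S_\tau=[B^{-K}(\tau),\ \tau+4\log\tau],
\]
where $B^{-K}$ is the inverse of the $K$th iterate of $B$.

\begin{lemma}\label{stretch}
Let $K\in\N$ and let $\tau$ be large. If $\gamma$ is a $(\tau/L)$-confined crossing of $S_\tau$, then $f\gamma$ contains a crossing of $S_{\tau'}$, where $\tau'=B(\tau)$ or $\tau'=3\tau/2$.
\end{lemma}

\begin{proof}
Put $y=\tau+\log\tau$. First suppose that $\max_\gamma\log|f|\ge B(y)$. At the inner endpoint of $\gamma$ we have $\log|f|\le B^{-K}(B(\tau))$. By \eqref{Bstep}, we can take $\tau'=B(\tau)$.

Otherwise $\log|f|<B(y)$ on $\gamma_\eps$ for small $\eps$. Then Theorem~\ref{dich} gives $\mu(\tau+4\log\tau)\ge\tau^{4/3}\mu(y)$. Apply Lemma~\ref{real}, with $g=f$, to a $\delta$-path at the outer endpoint of $\gamma_\eps$. Since $\theta$ oscillates by at most $\tau$, we find that $\log|f|$ oscillates on $\gamma_\eps$ by at least
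\[
c\tau^{4/3}\mu(y)-\tau>B(y).
\]
Hence $\min_{\gamma_\eps}\log|f|<0$. On the other hand, Lemma~\ref{order} with $x=\tau/L$ gives $\max_{\gamma_\eps}\log|f|\ge2\tau$. Letting $\eps\to0$, we see that we can take $\tau'=3\tau/2$.
\end{proof}

\begin{lemma}\label{cover}
For all large $x$ and all $n\in\N$, every point of level at most $B^n(x)$ has a preimage under $f^n$ of level at most $x+6\log x$.
\end{lemma}

\begin{proof}
We first show that each $w$ of level at most $B(x)$ has a preimage under $f$ of level at most $x+4\log x$. A transcendental function of order less than~$1$ is surjective, so the image of some fixed disc contains $\{|w|\le1\}$.

If $|w|>1$, take $z$ of level $x$ with $|f(z)|=M(e^x)$. Join $f(z)$ to $w$ by a radial segment followed by a circular arc of angle at most $\pi$, and lift this path from $z$. The lift cannot contain a crossing of $[x,x+4\log x]$, since Theorem~\ref{dich} would then give more than three non-overlapping turns in its image. So it ends at a suitable preimage.

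By \eqref{Bstep}, it follows that a point of level at most $B(x)+6\log B(x)$ has a preimage of level at most
\[
x+\log x+4\log(x+\log x)\le x+6\log x.
\]
The lemma follows by induction.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We begin with an observation used twice below. Suppose that all Fatou components are simply connected. Then
\begin{itemize}
\item[$(*)$] there is no sequence of paths $\gamma_n$ in $F(f)$ such that $\gamma_{n+1}$ is a subpath of $f\gamma_n$, $\gamma_n$ is a crossing of $S_{\tau_n}$, and $\tau_n\to\infty$.
\end{itemize}
Indeed, the nested parameter intervals would give an escaping point on $\gamma_0$. So $\gamma_0$ would lie in an escaping Fatou component and satisfy $\rad f^n\gamma_0\to\infty$, contrary to \eqref{bloch}.

\subsection*{Part (a)}
One implication is trivial. Suppose that $F(f)$ has an unbounded component $U$ but contains no real half-line. Then all Fatou components are simply connected \cite[Theorem~3.1]{B84}, and $J(f)\cap\R$ is unbounded above and below.

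Let $V$ be any Fatou component. Each path in $V\setminus\{0\}$ can be extended in $V\setminus\{0\}$ to pass through a fixed base point. By Lemmas~\ref{barrier} and~\ref{confine}, with $\xi^\pm\in J(f)$, there is a constant $\Theta(V)$ such that all these paths are $\Theta(V)$-confined.

Take $K=1$. If $V$ is unbounded, then it contains crossings of $S_\tau$ for all large $\tau$, so $f(V)$ is unbounded by Lemma~\ref{stretch}. Hence every $U_n$ is unbounded. By \cite[Theorem~1.1]{NRS1}, quoted in the introduction, $U$ is not wandering. So there are only finitely many distinct $U_n$, and the numbers $\Theta(U_n)$ are bounded.

Starting from a crossing of $S_\tau$ in $U$, with $\tau$ large, we can therefore apply Lemma~\ref{stretch} indefinitely. This contradicts $(*)$.

\subsection*{Necessity in parts (b) and (c)}
Suppose that $E$ is not $M$-dense on the real axis. Fix a large $x$. Given $k\in\N$, choose $r>e^x$ such that one of the intervals $\pm[r,M^k(r)]$ misses $E$. Choose $n\in\N$ with
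\[
B^{n-1}(x)<\log r\le B^n(x).
\]
By Lemma~\ref{cover}, the inner endpoint of the interval has a preimage under $f^n$ of level at most $2x$. Take a maximal lift of the interval under $f^n$ from this point. The lift misses $E$. Either it tends to $\infty$, or it ends at a point $z'$ with
\[
B^n(\log|z'|)\ge B^k(\log r)>B^{n+k-1}(x).
\]
In both cases it reaches level $B^{k-1}(x)$. As $k$ is arbitrary, no bounded domain that contains $\{|z|\le e^{2x}\}$ has its boundary in $E$. So $E$ is not a spider's web.

\subsection*{Sufficiency in parts (b) and (c)}
Suppose that $E$ is $M$-dense on the real axis, with constant $k$, and take $K=k+4$. For each large integer $j$, choose real points $\xi_j^-<0<\xi_j^+$ of $E$ with levels in $[j,B^k(j)]$. Let $Z_j^\pm\subset E$ be symmetric sets through $f(\xi_j^\pm)$, as in Lemma~\ref{barrier}. Then
\[
W(\tau)=\bigcup_{j\le\tau}f^{-1}(Z_j^+\cup Z_j^-)
\]
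is a closed subset of $E$ that increases with $\tau$.

We claim that, for large $\tau$,
\begin{itemize}
\item[$(**)$] if a crossing $\gamma$ of $S_\tau$ misses $W(\tau)$, then $f\gamma$ contains a crossing of $S_{\tau'}$, for some $\tau'\in[3\tau/2,B(\tau)]$.
\end{itemize}
Put $\sigma=B^{-K}(\tau)$ and $j=\lceil L\sigma\rceil$, so that $j\le B(\sigma)\le\tau$. The levels of $\xi_j^\pm$ are at most $B^{k+1}(\sigma)$. By Jensen's formula, $[\xi_j^-,\xi_j^+]$ contains at most $B^{k+3}(\sigma)$ zeros. Since $\pi(B^{k+3}(\sigma)+1)\le\tau/L$, Lemma~\ref{confine} with $r=e^\sigma$ shows that $\gamma$ is $(\tau/L)$-confined. So $(**)$ follows from Lemma~\ref{stretch}.

If $E\subset J(f)$, then a path in $F(f)$ and all its images miss every $W(\tau)$. In this case $(*)$ and $(**)$ show that every crossing of $S_\tau$ meets $J(f)$, for large $\tau$.

Now fix a large $\tau_0$. We shall find a closed set $Y\subset E$ that meets every crossing of $S_{\tau_0}$. If $E=J(f)$, then we take $Y=J(f)$. Otherwise, put
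\[
s_n=B^{-K}\big((3/2)^n\tau_0\big),\qquad W_n=W(B^n(\tau_0)),
\]
and let $X$ be the set of points $z$ satisfying one of the following:
\begin{itemize}
\item[(i)] $\log|f^i(z)|\ge s_i$ for all $i\ge0$;
\item[(ii)] for some $n\ge0$, we have $f^n(z)\in W_n$ and $\log|f^i(z)|\ge s_i$ for $0\le i\le n$.
\end{itemize}
Then $X\subset I(f)$, since $s_i\to\infty$. Also $X$ is closed: for each fixed $n$ the condition in (ii) is closed, and a limit of points satisfying (ii) with $n\to\infty$ satisfies (i). Take $Y=X$ if $E=I(f)$, and $Y=X\cap J(f)$ if $E=I(f)\cap J(f)$.

Let $\gamma_0$ be a crossing of $S_{\tau_0}$. Apply $(**)$ for as long as possible, obtaining crossings $\gamma_n$ of $S_{\tau_n}$ such that $\gamma_{n+1}$ is a subpath of $f\gamma_n$ and
\[
(3/2)^n\tau_0\le\tau_n\le B^n(\tau_0).
\]
If some $\gamma_n$ meets $W(\tau_n)$, then $\gamma_0$ contains a point of $E$ satisfying (ii). Otherwise the process never stops, and any parameter common to the nested intervals gives a point of $\gamma_0$ satisfying (i). When $E=I(f)\cap J(f)$, every $\gamma_n$ meets $J(f)$, so by compactness this point can be chosen in $J(f)$. In all cases $\gamma_0$ meets $Y$.

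Let $Y'$ be the set of points of $Y$ with levels in $S_{\tau_0}$. By what we have just shown, the component of $\C\setminus Y'$ that contains $\{|z|<e^{s_0}\}$ is bounded. Filling in its holes gives a bounded simply connected domain with boundary in $E$. Letting $\tau_0\to\infty$, we obtain an increasing sequence of such domains $G_n$ with union $\C$.

Finally, each $\partial G_n$ is connected. By Lemma~\ref{barrier}, every point of $E$ lies in a connected subset of $E$ that meets $\partial G_n$ for all large $n$. Hence $E$ is connected, and so it is a spider's web. The proof of Theorem~\ref{main} is complete.

\end{document}
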